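\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
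\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Chern classes of singular varieties and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the locus where a flat Hodge class is algebraic in a family of singular complex projective varieties. Up to projection, every computable union of $\Q$-subvarieties of affine space occurs, even for classes lying in the appropriate step of the derived Hodge filtration on every fibre. In particular, it is undecidable whether such a class is algebraic on some fibre. We also give a class that satisfies the stronger constraint from absolute de Rham cohomology on every fibre, and is algebraic exactly when the parameter is an algebraic number. Over $\Qb$, by contrast, the derived Hodge filtration is the only obstruction to lifting a motivic class to $K$-theory.
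\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex projective scheme. Call a class in $H^{2p}(X^\an,\Q)$ {\em algebraic} if it is a polynomial, with rational coefficients, in Chern classes of vector bundles. For smooth $X$, the Hodge conjecture says that the Hodge filtration identifies these classes. For singular $X$ it does not, by an example of Bloch \cite[Appendix A]{Ja1}. Chern classes do satisfy finer constraints, coming from K\"ahler differentials \cite{AK} and from the cotangent complex. Bhatt \cite{Bh} identified Hodge-completed derived de Rham cohomology with Betti cohomology, and so obtained the {\em derived Hodge filtration} $\Fil^*_H$, whose $p$-th step contains the algebraic classes of degree $2p$. He checked that Bloch's example defeats this filtration too, and left open whether a counterexample exists over $\Qb$.

One may still hope that a further refinement describes the algebraic classes over $\C$. This hope can be tested in families. Given a projective morphism $f:\calX\to B$ and a section $\alpha$ of $R^{2p}f_*\Q$, set
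\[ \Alg(\alpha)=\{s\in B(\C)\mid \alpha_s\text{ is algebraic on }X_s\}. \]
Hodge-theoretic conditions cut out tame subsets of $B$. For smooth $f$ they cut out algebraic ones \cite{CDK}, and the Hodge conjecture predicts that $\Alg(\alpha)$ is empty or everything when $B$ is connected. Our main result is that, for singular fibres, these loci realise arbitrary computations. A sequence of closed subschemes $V_n\subset\A^m_\Q$ is {\em computable} if some algorithm produces equations for $V_n$ from $n$.

\begin{introthm}\label{A}
Let $(V_n)_{n\ge0}$ be a computable sequence of closed subschemes of $\A^m_\Q$. There are a complex algebraic torus $B$, a morphism $\varphi:B\to\A^m_\C$, a flat projective morphism $f:\calX\to B$, and a section $\alpha$ of $R^4f_*\Q$ such that:
\begin{enumerate}
\item Each fibre is a reduced union of two products of projective spaces, and each $R^if_*\Q$ is a local system.
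\item For every $s\in B(\C)$, the class $\alpha_s$ lies in $\Fil^2_HH^4(X_s^\an,\C)$.
\item One has $\varphi(\Alg(\alpha))=\bigcup_nV_n(\C)$.
\end{enumerate}
\end{introthm}

Thus $\varphi(\Alg(\alpha))$ can be the set of roots of unity, of singular moduli, or of prime numbers. No condition that is constructible in families can therefore characterise algebraic classes. Letting the $V_n\subset\A^1$ enumerate a recursively enumerable set of integers that is not recursive, we get:

\begin{corollary*}
There is a family as above, with $m=1$, for which no algorithm decides, given $n\in\Z$, whether $\alpha$ is algebraic on some fibre over $\varphi^{-1}(n)$.
\end{corollary*}

A natural condition that need not be constructible comes from de Rham cohomology relative to $\Q$. An algebraic class lifts to $H^{2p}(X,\Fil^p_H\widehat{\dR}_{X/\Q})$, and this group sees the absolute differentials behind Bloch's example. That condition is not sufficient either:

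\begin{introthm}\label{B}
There are a flat projective family of reduced fourfolds $X_t$ over $\A^1_\Q-\{0,1\}$ and a flat section $\alpha_t\in H^4(X_t^\an,\Q)$ with the following properties. Each $\alpha_t$ lifts to $H^4(X_t,\Fil^2_H\widehat{\dR}_{X_t/\Q})$, and $\alpha_t$ is algebraic if and only if $t$ is an algebraic number.
\end{introthm}

For Bloch's family, algebraicity at the $\Qb$-points is deduced in \cite[Remark 5.9]{Bh} from the Bloch--Beilinson conjecture. Theorems \ref{A} and \ref{B} use no conjectures. Both depend on transcendental parameters, and our last result indicates that this is essential. Call a class {\em motivic} if it comes from cdh-motivic cohomology $H^{2p}_\cdh(X,\Q(p))$.

\begin{introthm}\label{C}
Let $X$ be a projective $\Qb$-scheme, and let $\alpha\in H^{2p}(X^\an,\Q)$.
\begin{enumerate}
\item The class $\alpha$ is algebraic if and only if it is motivic and lies in $\Fil^p_H$.
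\item If $X_{\mathrm{red}}$ is a union of linear subspaces defined over $\Q$, then $\alpha$ is algebraic if and only if it lies in $\Fil^p_H$.
\item The conclusion of (2) holds for all $X$ if smooth projective $\Qb$-varieties satisfy the Hodge conjecture and their regulators to rational Deligne cohomology are injective.
\end{enumerate}
\end{introthm}

Part (3) is conditional, so we do not settle Bhatt's question over $\Qb$. We show that a counterexample would refute one of these conjectures about smooth varieties. Ruling one out unconditionally would prove the Hodge conjecture over $\Qb$.

\subsection*{A sketch of the proofs}
Bloch glues two copies of a rational variety along a surface $S$. A cohomology class on the result is algebraic only if a certain zero-cycle on $S$ vanishes. His $S$ is smooth with $p_g>0$, and one cannot in general tell when this happens. We keep the gluing, but let $S$ be a product of two singular curves of arithmetic genus one. The relevant zero-cycles then become symbols in $K_2(\C)$ or in $K_2(\C[\epsilon],\epsilon)=\Omega^1_{\C/\Q}$, and we show that their vanishing is necessary and sufficient. The symbol $\{t,2\}$ gives Theorem \ref{B}. Equations in $\Omega^1_{\C/\Q}$ can say that one number is an algebraic function of others, with prescribed partial derivatives. With an auxiliary differential equation they can say that it is a polynomial, and polynomials can record the run of a machine. This gives Theorem \ref{A}.

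Several ingredients besides Bloch's gluing have a history. Non-zero zero-cycles over fields of transcendence degree one, which absolute $2$-forms cannot detect, appear in \cite{GGP}. Machines were encoded by polynomials in \cite{MM}, and undecidable problems about differential equations appear in \cite{DL}. Theorem \ref{C}(1) is a short consequence of the descent square of \cite{CHSW}, in the form given in \cite{EM}; compare \cite{BEK} for infinitesimal deformations of smooth varieties. That Hodge classes over $\Qb$ should be motivic was proposed by Arapura \cite{Ar}, and its relation to regulators is in the spirit of \cite{Ja1}.

\subsection*{Organisation of this note}
In \S\ref{sec:glue} we bound the failure of Mayer--Vietoris for $K$-theory and for the derived Hodge filtration. The families are built in \S\ref{sec:symbols}, which ends with Theorem \ref{B}. We prove Theorem \ref{A} in \S\ref{sec:loci} and Theorem \ref{C} in \S\ref{sec:qbar}.

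\subsection*{Notation and conventions}
We fix $\Qb\subset\C$ and suppress Tate twists in Betti cohomology. We write $K$ for non-connective $K$-theory \cite{TT}. For a projective scheme $X$, the group $K_0(X)$ is the Grothendieck group of vector bundles. The algebraic classes of degree $2p$ form the image of $\ch_p$ on $K_0(X)_\Q$, since any polynomial in Chern classes is pulled back from a product of Grassmannians.

For $Y$ quasi-projective over a field $k$ of characteristic $0$, put $\dR^{\ge p}(Y)=R\Gamma(Y,\Fil^p_H\widehat{\dR}_{Y/k})$ and $\dR(Y)=\dR^{\ge0}(Y)$. This filtration is multiplicative, with graded pieces $R\Gamma(Y,\wedge^pL_{Y/k})[-p]$. By \cite[Corollary 4.27]{Bh}, the complex $\dR(Y)$ computes Hartshorne's de Rham cohomology, and hence Betti cohomology if $k=\C$. The image of the cohomology of $\dR^{\ge p}$ is $\Fil^p_H$. For projective $Y$ it is contained in Deligne's Hodge filtration $\Fil^p_{HD}$ \cite[Proposition 5.2]{Bh}.

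For a contravariant functor $E$ to complexes or spectra and any map $Z\to Y$, we write $E(Y,Z)$ for the fibre of $E(Y)\to E(Z)$. An object is $n$-connective if $\pi_i=H^{-i}$ vanishes for $i<n$.

\section{Some gluing lemmas}\label{sec:glue}

\begin{construction}\label{double}
Let $Y$ be a quasi-projective $k$-scheme, and let $Z\subset Y$ be closed, with ideal $I$. The {\em double} of $Y$ along $Z$ is
\[ D=D(Y,Z)=\mathrm{Spec}_Y(\calO_Y\times_{\calO_Z}\calO_Y). \]
It is a union of two copies of $Y$ meeting in $Z$. It is finite over $Y$, and reduced if $Y$ is. If $Y$ and $Z$ are flat over some base, then so is $\calO_D\simeq\calO_Y\oplus I$, and the construction commutes with base change.

For a functor $E$ as above, set
\[ \Phi(E)=\mathrm{fib}\big(E(D)\to E(Y)\times_{E(Z)}E(Y)\big). \]
The fibre product receives a map from $E(Y,Z)$ that is zero on the second copy. When $\Phi(E)=0$, we get a map $E(Y,Z)\to E(D)$, called {\em extension by zero}. This applies to Betti cohomology, and to $\dR$ by \cite[\S II.4]{Ha}.
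\end{construction}

\begin{lemma}\label{Kglue}
The spectrum $\Phi(K)$ is $(2-\dim Z)$-connective.
\end{lemma}
\begin{proof}
Suppose first that $D=\mathrm{Spec}(A)$. The ideals $I_1,I_2$ of the two copies satisfy $I_1\cap I_2=0$, so
\[ \mathrm{Tor}_1^A(A/I_1,A/I_2)=(I_1\cap I_2)/I_1I_2=0. \]
For a Milnor square with this vanishing, $\Phi(K)$ is $2$-connective \cite[Theorem A]{LT}. In general, $\Phi(K)$ is the global sections of a Zariski sheaf of spectra on $Y$ \cite{TT}. Its homotopy sheaves $\pi_b$ are supported on $Z$ and vanish for $b<2$. The claim follows from the spectral sequence $H^a(Z,\pi_b)\Rightarrow\pi_{b-a}\Phi(K)$.
\end{proof}

\begin{lemma}\label{dRglue}
Assume that $Z$ is a projective surface, or the product of one with an affine $k$-scheme. Then the extension by zero of any class in $H^4\dR^{\ge2}(Y,Z)$ lies in the image of $H^4\dR^{\ge2}(D)\to H^4\dR(D)$.
\end{lemma}
\begin{proof}
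It is enough to show $H^5\Phi(\dR^{\ge2})=0$. Let $\mathcal{F}$ be the fibre of $L_D\to L_Y\times_{L_Z}L_Y$. Since $\Phi(\dR)$ and $\Phi(R\Gamma(\calO))$ vanish, we have
\[ \Phi(\dR^{\ge2})\simeq R\Gamma(D,\mathcal{F})[-2]. \]
The cohomology sheaves of $\mathcal{F}$ are coherent and supported on $Z$, so they have no cohomology above degree $2$. It remains to show that $\mathcal{F}$ is $0$-connective.

Work locally, with $A,I_1,I_2$ as above. Put $A_i=A/I_i$, $J=I_1+I_2$ and $A_{12}=A/J$. The square formed by $A,A_1,A_2,A_{12}$ is homotopy cartesian, and stays so after tensoring with $L_{A/k}$. The transitivity triangles therefore give
\[ \mathcal{F}[2]\simeq\mathrm{cone}\big(L_{A_1/A}\oplus L_{A_2/A}\to L_{A_{12}/A}\big). \]
Source and target are $1$-connective, and the map on $\pi_1$ is the surjection $I_1/I_1^2\oplus I_2/I_2^2\to J/J^2$. Hence the cone is $2$-connective.
\end{proof}

\section{Symbols and Chern classes}\label{sec:symbols}

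\subsection{Two singular surfaces}

\begin{construction}\label{curves}
Let $G$ be $\G_m$ or $\G_a$, with identity $e$. Let $Z_G\subset\P^1$ be the divisor $(0)+(\infty)$ or $2(\infty)$ respectively, so that $\P^1-Z_G=G$. Translation by $G$ extends to $\P^1$ and is trivial on the scheme $Z_G$. Set
\[ T_G=D(\P^1,Z_G),\qquad S_G=T_G\times T_{\G_m}. \]
For $g\in G(\C)$, let $[g]\in K_0(T_G)$ be the class of the smooth point $g$ on the first copy of $\P^1$.

Let $\pi_g:T_G\to\P^1$ be translation by the inverse of $g$ on the first copy and the identity on the second. Put $Q=\P^1\times\P^1$ and $\rho_g=(\pi_g,\pi_e):T_G\to Q$. The class
\[ \delta=[\calO(1,0)]-[\calO(0,1)]\in K_0(Q) \]
has Chern character concentrated in $H^2(Q^\an,\Q)$; call it $h$. Since $[\calO(1)]=1+[\calO_e]$ on $\P^1$, we have
\begin{equation}\label{restrict}
\rho_g^*\delta=[g]-[e].
\end{equation}
Also $\rho_g^*h=0$, as this class has degree zero on both components of $T_G$.

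Finally, define a group $M_G$, and symbols $\langle g,b\rangle\in M_G$ for $g\in G(\C)$ and $b\in\C^\times$, by
\[ M_{\G_m}=K_2(\C),\quad\langle g,b\rangle=\{g,b\};\qquad\qquad M_{\G_a}=\Omega^1_{\C/\Q},\quad\langle g,b\rangle=g\,\frac{db}{b}. \]
Both groups are $\Q$-vector spaces; see \cite{BT} for the first.
\end{construction}

\begin{proposition}\label{symbols}
There is an injective homomorphism $M_G\to K_0(S_G)$ sending $\langle g,b\rangle$ to $([g]-[e])\times([b]-[1])$.
\end{proposition}
\begin{proof}
By Lemma \ref{Kglue}, the map $K(T_G)\to K(\P^1)\times_{K(Z_G)}K(\P^1)$ is an isomorphism on $\pi_0$ and $\pi_1$. We obtain boundary maps $\partial:K_i(Z_G)\to K_{i-1}(T_G)$ for $i=1,2$, compatible with multiplication by $K_1(\C)$. By the projective bundle formula, the kernel of $\partial$ is the image of $K_i(\C)$.

For a unit $u$ on $Z_G$, the class $\partial u$ is $[L_u]-1$, where $L_u$ is obtained by gluing trivial line bundles along $u$. Let $u_g$ be the restriction of $(x-g)/(x-e)$ to $Z_G$. Then
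\[ \pm\partial u_g=[\calO(g-e)]-1=[g]-[e]. \]
If $G=\G_m$, then $u_g=(g,1)\in\C\times\C$. If $G=\G_a$, then $u_g=1-g\epsilon\in\C[\epsilon]$, where $\epsilon=1/x$. In both cases
\[ K_2(Z_G)/K_2(\C)\simeq M_G,\qquad\{u_g,b\}\mapsto\langle g,b\rangle. \]
This is clear for $\G_m$, and is van der Kallen's theorem \cite{vdK} for $\G_a$. Thus $\partial$ gives an injection $M_G\to K_1(T_G)$ sending $\langle g,b\rangle$ to $\pm([g]-[e])\cdot b$.

Now $S_G$ is the double of $T_G\times\P^1$ along the curve $T_G\times\{0,\infty\}$. By Lemma \ref{Kglue} again, $K_0(S_G)$ is $\pi_0$ of the corresponding fibre product. We get $\partial:K_1(T_G)^2\to K_0(S_G)$, whose kernel is the diagonal. Hence $w\mapsto\partial(w,0)$ is injective. For $y\in K_0(T_G)$, compatibility with products gives
\[ \partial(y\cdot b,0)=\pm\,y\times\partial u_b=\pm\,y\times([b]-[1]). \]
The composite of the two injections, with its sign adjusted, is the required map.
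\end{proof}

\subsection{The basic family}

\begin{construction}\label{family}
Let $B$ be a smooth complex variety. Fix a finite non-empty set $J$, groups $G_j\in\{\G_m,\G_a\}$ for $j\in J$, and morphisms $g_{ij}:B\to G_j$ and $b_{ij}:B\to\G_m$ for $1\le i\le r$. For $s\in B(\C)$ put
\[ \sigma_j(s)=\sum_{i=1}^r\langle g_{ij}(s),b_{ij}(s)\rangle\in M_{G_j}. \]
Let $S=\coprod_jS_{G_j}$, choose an embedding $S\subset\P^N$, and let $P=\P^N\times(Q\times Q)^r$. Define a closed immersion $\iota:S\times B\to P\times B$ over $B$, using the chosen embedding on the factor $\P^N$, and mapping $S_{G_j}$ to the $i$-th factor $Q\times Q$ by $\rho_{g_{ij}}\times\rho_{b_{ij}}$. Set
\[ f:\calX=D(P\times B,S\times B)\to B. \]
This morphism is flat and projective, with fibres $X_s=D(P,\iota_s(S))$. By Mayer--Vietoris, each $R^if_*\Q$ is a local system.

Next we define $\alpha_s$. Let $h_i',h_i''\in H^2(P^\an,\Q)$ be the pullbacks of $h$ from the two copies of $Q$ in the $i$-th factor. The map from $S$ to the second copy factors through the projection $S\to T:=\coprod_jT_{\G_m}$. Since $h$ vanishes on $T$, it lifts to $H^2(Q^\an,T^\an;\Q)$. Pulling back a lift gives $\gamma_i\in H^2(P^\an,S^\an;\Q)$. Let
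\begin{equation}\label{alpha}
\alpha_s\in H^4(X_s^\an,\Q)\quad\text{be the extension by zero of}\quad\sum_ih_i'\cup\gamma_i.
\end{equation}
Two choices of $\gamma_i$ differ by the boundary of a class on $S$, and $h_i'$ vanishes on $S$. Hence $\alpha_s$ does not depend on the lifts, and it may be computed using lifts with complex coefficients. The lifts can be chosen over any contractible open subset of $B(\C)$, so the $\alpha_s$ form a section $\alpha$ of $R^4f_*\Q$. The restrictions of $\alpha_s$ to the two copies of $P$ are $\beta:=\sum_ih_i'h_i''$ and $0$.
\end{construction}

\begin{proposition}\label{hodge}
For every $s\in B(\C)$, the class $\alpha_s$ lies in $\Fil^2_H$.
\end{proposition}
\begin{proof}
The map $H^1\dR(T_{\G_m})\to H^1(T_{\G_m},\calO)$ is bijective. Indeed, Mayer--Vietoris identifies each side with the functions on $\{0,\infty\}$ modulo constants. Therefore $H^2\dR^{\ge1}(T)\to H^2\dR(T)$ is injective.

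It follows that $h\in H^2\dR^{\ge1}(Q)$ restricts to zero in $H^2\dR^{\ge1}(T)$, so it lifts to $H^2\dR^{\ge1}(Q,T)$. With these lifts, $\sum_ih_i'\cup\gamma_i$ comes from $H^4\dR^{\ge2}(P,S)$. Now apply Lemma \ref{dRglue}.
\end{proof}

\begin{theorem}\label{criterion}
The class $\alpha_s$ is algebraic if and only if $\sigma_j(s)=0$ for all $j\in J$.
\end{theorem}
\begin{proof}
Let $\xi\in K_0(P)$ be the sum of the pullbacks of $\delta\times\delta$ from the $r$ factors $Q\times Q$. Then $\ch(\xi)=\beta$. By \eqref{restrict}, the restriction of $\iota_s^*\xi$ to $S_{G_j}$ is the image of $\sigma_j(s)$ under the injection of Proposition \ref{symbols}. As $M_{G_j}$ is torsion-free, the vanishing of all $\sigma_j(s)$ is equivalent to that of $\iota_s^*\xi$, either in $K_0(S)$ or in $K_0(S)_\Q$.

Suppose $\alpha_s=\ch_2(\eta)$ with $\eta\in K_0(X_s)_\Q$. Let $\eta_1,\eta_2$ be its restrictions to the two copies of $P$. Then $\eta_1-\eta_2$ lies in the kernel of $\iota_s^*:K_0(P)_\Q\to K_0(S)_\Q$. This kernel is stable under Adams operations, so it is graded under the isomorphism $\ch:K_0(P)_\Q\simeq H^*(P^\an,\Q)$. Since $\ch_2(\eta_1-\eta_2)=\beta$, the kernel contains $\xi$.

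Conversely, suppose $\iota_s^*\xi=0$. Then $(\xi,0)$ lifts to $\pi_0(K(P)\times_{K(S)}K(P))$. As $\dim S=2$, Lemma \ref{Kglue} lifts it further to a class $\eta\in K_0(X_s)$. The difference $\ch_2(\eta)-\alpha_s$ vanishes on both copies of $P$, so it comes from $H^3(S^\an,\Q)$ and has weight at most $3$. It is rational, and it lies in $\Fil^2_{HD}$ by Proposition \ref{hodge}. A pure Hodge structure of weight at most $3$ has no non-zero rational class in $\Fil^2$. Applying this to successive weight quotients gives $\ch_2(\eta)=\alpha_s$.
\end{proof}

\subsection{An explicit example}

Take $B=\A^1-\{0,1\}$ and the single symbol $\sigma(t)=\{t,2\}$. For $t\ne1$ the map $\rho_t$ is a closed immersion, so the factor $\P^N$ is not needed. Then $X_t$ is the double of $(\P^1)^4$ along the surface given in affine coordinates by
\[ (x_2-x_1)(x_2-tx_1)=0,\qquad(x_4-x_3)(x_4-2x_3)=0. \]

\begin{proof}[Proof of Theorem \ref{B}]
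If $t$ is algebraic, then $\{t,2\}$ is torsion by Garland's theorem that $K_2$ of a number field is torsion \cite{Ga}. Hence it is zero in $K_2(\C)$. If $t$ is transcendental, the tame symbol of $\{t,2\}\in K_2(\Q(t))$ at $t=0$ is $2^{\pm1}$, so $\{t,2\}$ is not torsion. It remains non-zero in $K_2(\C)$, because any field extension induces a map on $K_2$ with torsion kernel (use specialisation for purely transcendental extensions and transfer for finite ones). Theorem \ref{criterion} now gives $\Alg(\alpha)=B(\Qb)$.

For the lifting, regard $P\times B$, $S\times B$ and $\calX$ as schemes over $k=\Q$. The map $\rho_2:T\to Q$ is defined over $\Q$ and is independent of $t$. The proof of Proposition \ref{hodge} gives a lift of $h$ to $H^2\dR^{\ge1}(Q,T)$ over $\Q$, and hence a class
\[ h'\cup\gamma\in H^4\dR^{\ge2}(P\times B,S\times B). \]
As $B$ is affine, Lemma \ref{dRglue} lifts its extension by zero to $H^4(\calX,\Fil^2_H\widehat{\dR}_{\calX/\Q})$. Pull this back along the map of $\Q$-schemes $X_t\to\calX$. The image of the result in $H^4(X_t^\an,\C)$ is given by \eqref{alpha} for a complex lift of $h$, so it is $\alpha_t$.
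\end{proof}

\begin{remark}
Formula \eqref{alpha} also makes sense in $\ell$-adic cohomology, where it is again independent of choices. So the $\ell$-adic realisation of $\alpha_t$ in $H^4(X_t,\Q_\ell(2))$ is invariant under the Galois group of $\Q(t)$. Adding this condition does not repair the criterion.
\end{remark}

\section{Algebraicity loci}\label{sec:loci}

\subsection{Differential sets}

In this section $d$ denotes the universal derivation $\C\to\Omega^1_{\C/\Q}$.

\begin{definition}
A subset of $\C^m$ is {\em differential} if it is the projection of the set of $y\in\C^l$, for some $l\ge m$, satisfying finitely many equations of the forms
\[ p(y)=0\ \text{ in }\C\qquad\text{and}\qquad\sum_ip_i(y)\,d\big(q_i(y)\big)=0\ \text{ in }\Omega^1_{\C/\Q}. \]
Here $p,p_i,q_i$ are polynomials with complex coefficients. Finite intersections of differential sets are differential.
\end{definition}

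\begin{proposition}\label{diffloci}
Every differential set is $\varphi(\Alg(\alpha))$ for a family as in Construction \ref{family} over a torus $B$ and a morphism $\varphi:B\to\A^m$.
\end{proposition}
\begin{proof}
Fix a transcendental number $t$. The equation $p(y)=0$ is equivalent to $p(y)\,dt=0$, so we may assume that all equations are of the second form.

Let $B=\G_m^{2l}$, mapping onto $\A^l$ by $y_i=z_i+z_i'$. By the Leibniz rule, each equation becomes $\sum_ig_i(s)\,db_i(s)/b_i(s)=0$ for $s\in B(\C)$. Here each $g_i$ is a regular function on $B$, and each $b_i$ is a coordinate of $B$ or a non-zero constant. After padding with zero terms, these are equations $\sigma_j(s)=0$ with $G_j=\G_a$. Take $\varphi=(y_1,\dots,y_m)$ and apply Theorem \ref{criterion}.
\end{proof}

\subsection{Polynomials and machines}

The next lemma singles out polynomials among algebraic functions.

\begin{lemma}\label{poly}
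Let $F$ be an algebraically closed field of characteristic $0$, let $L$ be an algebraic closure of $F(t_0,\dots,t_c)$, and let $\lambda$ be transcendental over $L$. Extend $\partial_j=\partial/\partial t_j$ to $\overline{L(\lambda)}$ by $\partial_j\lambda=0$. Let $u\in L$. If for each $j$ the equation
\[ \partial_jw+\lambda w=u \]
has a solution in $\overline{L(\lambda)}$, then $u\in F[t_0,\dots,t_c]$.
\end{lemma}
\begin{proof}
Fix $j$. Derivations commute with traces, so averaging over conjugates gives a solution $w\in L(\lambda)$.

Suppose $w$ has a pole at $\lambda=\mu\in L$, with leading term $a(\lambda-\mu)^{-n}$. The coefficient of $(\lambda-\mu)^{-n-1}$ in the equation shows $\partial_j\mu=0$. The next coefficient then shows $\partial_ja+\mu a=0$. The kernel of $\partial_j$ on $L$ is the algebraic closure $F'$ of $F(t_i:i\ne j)$, so $\mu\in F'$. Let $N\in F'(t_j)^\times$ be the norm of $a$. Then $\partial_jN/N$ is a non-zero integer multiple of $\mu$. The logarithmic derivative of a rational function vanishes at infinity, so $\mu=0$.

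Thus $w\in L[\lambda,\lambda^{-1}]$. Comparing coefficients from the top degree down gives $w=\sum_{n\ge0}(-\partial_j)^n(u)\lambda^{-n-1}$. This sum is finite, so a power of $\partial_j$ kills $u$. This holds for all $j$, and the common kernel of the $\partial_j$ on $L$ is $F$. By Taylor's formula, $u$ is a polynomial over $F$.
\end{proof}

Now fix a computable sequence $(V_n)$ in $\A^m_\Q$, and put $\Sigma=\bigcup_nV_n(\C)$.

\begin{lemma}\label{machine}
There is a finite system $\calE$ of polynomial equations over $\Z$ in parameters $x=(x_1,\dots,x_m)$, variables $\tau=(\tau_0,\dots,\tau_c)$, unknowns $u_a$, and their derivatives $\partial_ju_a=\partial u_a/\partial\tau_j$, such that for $x\in\C^m$:
\begin{enumerate}
\item If $\calE$ has a solution with all $u_a\in\C[\tau]$, then $x\in\Sigma$.
\item If $x\in\Sigma$, then $\calE$ has a solution with all $u_a\in\Z[x][\tau]\subset\C[\tau]$.
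\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_{n,0},p_{n,1},\dots$ be the finitely many integral equations computed for $V_n$, and set
\[ R_n=\sum_i\tau_0^i\,p_{n,i}(\tau_1,\dots,\tau_m). \]
Then $x\in V_n(\C)$ if and only if $R_n(\tau_0,x)=0$ in $\C[\tau_0]$.

Recall that a {\em counter machine} has finitely many states and finitely many counters holding non-negative integers. A state that is not halting is of one of two kinds. The first kind increments a specified counter and moves to a specified state. The second kind tests a specified counter: if it is zero the machine moves to one specified state, and otherwise it decrements the counter and moves to another. Such machines compute all recursive functions \cite{Mi}.

Since $n\mapsto R_n$ is computable, there is a machine with counters $0,\dots,c-1$, where $c>m$, and distinguished states $q_0,q_+,q_-$, that behaves as follows. Started in state $q_0$, with $n$ in counter $0$ and the other counters empty, it eventually halts. For each term $a\tau_0^{e_0}\cdots\tau_m^{e_m}$ of $R_n$, it visits $q_{\mathrm{sign}(a)}$ exactly $|a|$ times with $e_0,\dots,e_m$ in counters $0,\dots,m$. It makes no other visits to $q_\pm$.

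Consider the free $\C[\tau]$-module with a basis $(v_q)$ indexed by states. Represent the configuration with state $q$ and counters $e_0,\dots,e_{c-1}$ by $\tau_0^{e_0}\cdots\tau_{c-1}^{e_{c-1}}v_q$. Let $\theta$ be the $\C[\tau_c]$-linear operator sending each configuration to its successor, and halting configurations to $0$. For $A=\sum_qA_qv_q$, we can express $\theta(A)$ by equations of the allowed type. For each state $q$ testing counter $j$, introduce unknowns $A_q^0,A_q^1$ with
\[ A_q=A_q^0+\tau_jA_q^1,\qquad\partial_jA_q^0=0. \]
These equations determine $A^0_q$ and $A^1_q$. Each coordinate of $\theta(A)$ is then a fixed sum of terms of the forms $\tau_jA_q$, $A_q^0$ and $A_q^1$.

Let $\calE$ consist of these equations and the following ones, in further unknowns $\nu,U,H_0,\dots,H_c$:
\begin{gather}
\partial_j\nu=0\ \ (j\ge0),\qquad\partial_jU=0\ \ (j\ge1),\qquad\tau_0\partial_0U=\nu U,\qquad U=1+(\tau_0-1)H_0,\label{e1}\\
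A=Uv_{q_0}+\tau_c\,\theta(A),\label{e2}\\
A_{q_+}-A_{q_-}=\sum_{j=1}^m(\tau_j-x_j)H_j+\sum_{j=m+1}^c(\tau_j-1)H_j.\label{e3}
\end{gather}
The polynomial solutions of \eqref{e1} are given by $U=\tau_0^n$ and $\nu=n$, for integers $n\ge0$. For such $U$, equation \eqref{e2} has the solution
\[ A=\sum_{i\ge0}\tau_c^i\,\theta^i(\tau_0^nv_{q_0}). \]
This is a finite sum with integer coefficients, because the machine halts. It is the only solution, since the difference of two solutions is divisible by every power of $\tau_c$.

Setting $\tau_{m+1}=\dots=\tau_c=1$ in $A_{q_+}-A_{q_-}$ gives $R_n$. So \eqref{e3} is solvable exactly when $R_n(\tau_0,x)=0$. In that case, successive division by the monic polynomials $\tau_j-x_j$ and $\tau_j-1$ gives $H_j\in\Z[x][\tau]$.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{listable}
The set $\Sigma$ is differential.
\end{proposition}
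\begin{proof}
Take $\calE$ from Lemma \ref{machine}. Fix a tuple $\mathbf{t}=(t_0,\dots,t_c,\lambda)$ of complex numbers with $\lambda\ne0$. Let $\Sigma_{\mathbf{t}}$ be the set of $x\in\C^m$ for which there are complex numbers $u_a,u_{aj},w_{aj},w_{aji}$ such that
\begin{align*}
du_a&\equiv\textstyle\sum_ju_{aj}\,dt_j&&\text{modulo the span of }dx_1,\dots,dx_m,\\
dw_{aj}&\equiv\textstyle\sum_iw_{aji}\,dt_i&&\text{modulo the span of }dx_1,\dots,dx_m,d\lambda,\\
u_a&=w_{ajj}+\lambda w_{aj},
\end{align*}
and such that $\calE$ holds after substituting $t_j$ for $\tau_j$ and $u_{aj}$ for $\partial_ju_a$. Each congruence is an equation with further unknown coefficients. Hence $\Sigma_{\mathbf{t}}$ is differential.

We claim that $\Sigma\subset\Sigma_{\mathbf{t}}$ for every $\mathbf{t}$. Given $x\in\Sigma$, lift a solution from Lemma \ref{machine}(2) to polynomials $\tilde u_a\in\Z[X_1,\dots,X_m,\tau]$. Put
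\[ \tilde w_{aj}=\sum_{n\ge0}(-\partial_j)^n(\tilde u_a)\Lambda^{-n-1}\in\Z[X,\tau,\Lambda^{-1}]. \]
The values of $\tilde u_a$, $\partial_j\tilde u_a$, $\tilde w_{aj}$ and $\partial_i\tilde w_{aj}$ at $(X,\tau,\Lambda)=(x,\mathbf{t})$ satisfy all the conditions, by the chain rule.

Conversely, let $x\in\Sigma_{\mathbf{t}}$, and assume that $\mathbf{t}$ is algebraically independent over $\Q(x)$. Let $F$ be the algebraic closure of $\Q(x)$ in $\C$. Then $\Omega^1_{\C/F}$ is the quotient of $\Omega^1_{\C/\Q}$ by the span of the $dx_i$. Elements of $\C$ are algebraically independent over $F$ exactly when their differentials in $\Omega^1_{\C/F}$ are linearly independent. So the first congruence says that $u_a$ is algebraic over $F(t_0,\dots,t_c)$, with $\partial_ju_a=u_{aj}$. The second says that $w_{aj}$ is algebraic over $F(\mathbf{t})$, with $\partial_iw_{aj}=w_{aji}$. By Lemma \ref{poly}, each $u_a$ lies in $F[t_0,\dots,t_c]\simeq F[\tau]$. These polynomials solve $\calE$, so $x\in\Sigma$.

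Finally, choose $m+1$ tuples $\mathbf{t}^{0},\dots,\mathbf{t}^{m}$ whose $(m+1)(c+2)$ entries are algebraically independent over $\Q$. For any $x\in\C^m$, at least one tuple is algebraically independent over $\Q(x)$. Otherwise the field generated by $x$ and all the entries would have transcendence degree at most
\[ m+(m+1)(c+1)<(m+1)(c+2). \]
Therefore $\Sigma=\bigcap_i\Sigma_{\mathbf{t}^i}$, which is differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{listable} and \ref{diffloci} give a family over a torus satisfying (3). Property (1) is part of Construction \ref{family}, and (2) is Proposition \ref{hodge}.
\end{proof}

\section{The derived Hodge filtration over $\Qb$}\label{sec:qbar}

We use the following results of Elmanto and Morrow \cite[\S4]{EM}. For a noetherian $\Q$-scheme $X$ of finite dimension, there are natural complexes $\Q(p)^\mot(X)$, a decomposition $K_0(X)_\Q=\bigoplus_pH^{2p}\Q(p)^\mot(X)$, and homotopy cartesian squares
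\begin{equation}\label{square}
\vcenter{\xymatrix{\Q(p)^\mot(X)\ar[r]\ar[d]&R\Gamma(X,\Fil^p_H\widehat{\dR}_{X/\Q})\ar[d]\\
R\Gamma_\cdh(X,\Q(p))\ar[r]&R\Gamma_\cdh(X,\Fil^p_H\widehat{\dR}_{-/\Q}).}}
\end{equation}
The horizontal maps are induced by the Chern character.

Let $X$ be projective over $\Qb$. Since $L_{\Qb/\Q}=0$, we may take the de Rham complexes relative to $\Qb$. The bottom row is computed by a smooth hyperresolution of $X$, and its map is the de Rham realisation. By Deligne's degeneration theorem \cite{De}, the cohomology of the lower right corner injects into $H^*\dR(X)$.

\begin{proof}[Proof of Theorem \ref{C}(1)]
By spreading out and specialising, any vector bundle on $X_\C$ has the same Chern classes as one on $X$. So algebraic classes are motivic and lie in $\Fil^p_H$, by \eqref{square}.

Conversely, let $\alpha\in\Fil^p_H$ be the realisation of $z\in H^{2p}_\cdh(X,\Q(p))$. The de Rham class $z_{\dR}\in H^{2p}\dR(X)$ is defined over $\Qb$. The subspace $\Fil^p_H$ is the kernel of the map to the cohomology of $\dR/\dR^{\ge p}$, so its formation commutes with extension of scalars to $\C$. Hence $z_{\dR}$ lifts to some $z'\in H^{2p}\dR^{\ge p}(X)$.

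The images of $z$ and $z'$ in the lower right corner of \eqref{square} agree in $H^{2p}\dR(X)$. By the injectivity above, they are equal. So $(z,z')$ lifts to $H^{2p}\Q(p)^\mot(X)\subset K_0(X)_\Q$, and $\alpha$ is algebraic.
\end{proof}

For a smooth projective variety $Y$ over $k\subset\Qb$, put $E(Y)=R\Gamma(Y^\an,\Omega^{<p})[-1]$. Rational Deligne cohomology sits in a triangle
\[ E(Y)\to R\Gamma_{\mathcal D}(Y^\an,\Q(p))\to R\Gamma(Y^\an,\Q). \]
It receives a regulator from the motivic complex of $Y$, which is functorial and compatible with correspondences \cite{Hu}. The hypothesis in Theorem \ref{C}(3) is that this regulator is injective on cohomology in all degrees and weights.

\begin{proposition}\label{motivic}
Under the hypotheses of Theorem \ref{C}(2) or (3), every rational class in $\Fil^p_{HD}H^{2p}(X^\an,\C)$ is motivic.
\end{proposition}
\begin{proof}
Consider (3) first. Let $C(Y)$ be the cone of the regulator. By injectivity, $H^iC(Y)$ is the cokernel of the regulator in degree $i$. We claim that
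\begin{equation}\label{onto}
H^iE(Y)\to H^iC(Y)\quad\text{is surjective for }i\le2p.
\end{equation}
Indeed, the cokernel of $H^iE(Y)\to H^i_{\mathcal D}(Y^\an,\Q(p))$ is $H^i(Y^\an,\Q)\cap\Fil^p$. This is zero for $i<2p$, and consists of cycle classes for $i=2p$.

Both sides of \eqref{onto} are additive functors on Chow motives. The source factors through homological motives, and hence so does the target. By the Hodge conjecture, homological and numerical equivalence agree, so homological motives form a semisimple abelian category \cite{Ja2}.

Choose a finite semi-simplicial hyperresolution $X_\bullet\to X$ by smooth projective varieties. Compare the spectral sequences with $E_1^{a,i}=H^iE(X_a)$ and $E_1^{a,i}=H^iC(X_a)$. The complex of homological motives attached to $X_\bullet$ is the sum of its cohomology and a contractible complex. So \eqref{onto} induces a surjection on $E_2^{a,i}$ for $i\le2p$. The first spectral sequence degenerates at $E_2$ \cite{De}, so the map is also surjective on $E_\infty^{a,i}$ in this range. Since $a\ge0$, the range contains all terms of total degree $2p$. Thus
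\[ H^{2p}E(X_\bullet)\to H^{2p}C(X_\bullet) \]
is surjective.

A rational class in $\Fil^p_{HD}$ lifts to $H^{2p}_{\mathcal D}(X_\bullet^\an,\Q(p))$. Changing the lift by an element of $H^{2p}E(X_\bullet)$, we can make its image in $H^{2p}C(X_\bullet)$ vanish. The lift then comes from the motivic cohomology of $X_\bullet$, which is $H^{2p}_\cdh(X,\Q(p))$.

For (2), note that cdh cohomology ignores nilpotents. Let $X_a$ be the disjoint union of the $(a+1)$-fold intersections of the given linear spaces, and run the same argument over $k=\Q$. Only Tate motives occur, so semisimplicity and the Hodge conjecture are clear. By the projective bundle formula, injectivity of the regulators reduces to the case of $\mathrm{Spec}(\Q)$. There it is elementary for $K_0$ and $K_1$. In higher degrees it is Borel's theorem \cite{Bo}, together with the comparison of regulators \cite{Bu}. Finally, extend scalars to $\Qb$.
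\end{proof}

Since $\Fil^p_H\subset\Fil^p_{HD}$, parts (2) and (3) of Theorem \ref{C} follow from part (1) and Proposition \ref{motivic}.

The fibres in Theorem \ref{A} are reducible, as in Bloch's example. We end with:

\begin{question}
Does Theorem \ref{A} hold with normal fibres, or with fibres having only isolated singularities?
\end{question}

\end{document}
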